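\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ass}{{\rm Ass}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[A greedy proof of the Waldschmidt constant formula]
{The Waldschmidt constant for squarefree monomial ideals: a greedy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bocci et al.\ proved that the edge ideal of a hypergraph $H$ has
Waldschmidt constant $\chi^*(H)/(\chi^*(H)-1)$, where $\chi^*(H)$ is the
fractional chromatic number. We give a short proof that starts from the
definitions of the two invariants. One inequality is a double count, and
the other comes from building a monomial greedily, one variable at a time.
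The proof uses no linear programming duality, no rationality of optimal
solutions, and no subadditivity lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic way to compare the symbolic powers $I^{(m)}$ of a homogeneous ideal
$I \subseteq R=k[x_1,\ldots,x_n]$ with its ordinary powers is to compare
the degrees in which they begin. Write $\alpha(J)$ for the least degree of
a nonzero form in $J$. The growth of $\alpha(I^{(m)})$ is measured by the
{\it Waldschmidt constant}
\[
\widehat\alpha(I)=\lim_{m\to\infty}\frac{\alpha(I^{(m)})}{m}.
\]
This invariant goes back to \cite{W}, and Bocci and Harbourne \cite{BH}
showed that it gives obstructions to containments $I^{(m)}\subseteq I^r$.

For monomial ideals, Cooper, et al.\ \cite{CEHH} described
$\widehat\alpha(I)$ as a minimum over a polyhedron. In the squarefree case,
Bocci, et al.\ \cite[Theorems 1.1 and 4.6]{Betal} obtained the following
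formula, which is the subject of this note.

\begin{theorem}[{Theorem \ref{main}}]\label{intro}
Over any field $k$, the edge ideal $I$ of a hypergraph $H$ with at least
one edge satisfies
\[
\widehat\alpha(I)=\frac{\chi^*(H)}{\chi^*(H)-1}.
\]
If $\chi^*(H)=\infty$, the right side is read as $1$.
\end{theorem}

The formula has since been used in the study of asymptotic resurgence
\cite{DFMS} and of matroids \cite{DFKT}. Szemberg and Szpond \cite{SS} gave
an elementary proof of one of its consequences, the value of
$\widehat\alpha$ for bipyramids.

The only proof of the general formula that we know of is the one in
\cite{Betal}. It first identifies $\widehat\alpha(I)$ with the value of a
linear program, using Fekete's lemma and the existence of a rational
optimal solution. It then applies the strong duality theorem to the program
that defines $\chi^*(H)$. Finally, it compares the two resulting programs
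by complementing their matrices and rescaling optimal solutions in both
directions.

We replace all three stages with one observation. Give each independent set
of $H$ a weight. By the definition of $\chi^*(H)$, some variable lies
outside sets carrying at least the fraction $1-1/\chi^*(H)$ of the total
weight. Multiply by that variable, shrink the weights of those sets, and
repeat. The total weight decays geometrically, and once it is small the
product lies in $I^{(m)}$. Counting the steps gives the formula, together
with the existence of the limit.

This device is the well-known method of multiplicative weights. Young
\cite{Y} used it for packing and covering problems, and Freund and Schapire
\cite{FS} used it to prove the minimax theorem. The closest earlier
argument is that of Nasz\'odi and Polyanskii \cite{NP}, who extend the
greedy covering bound of Johnson, Lov\'asz and Stein (see \cite{L}) to
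multiple covers by means of geometrically decreasing weights. Our
contribution is to apply the method directly to monomials, where it proves
Theorem \ref{intro} with no intermediate program.

Section 2 gives the definitions and proves the standard membership test for
$I^{(m)}$. Section 3 contains the proof of Theorem \ref{intro}. In Section
4, which is not needed for that proof, we derive the other two general
theorems of \cite{Betal} from the same test. None of our proofs depends on
a result from the papers cited above.

\section{Background on hypergraphs and symbolic powers}\label{sec:background}

\subsection{Hypergraphs and fractional colourings}
Throughout, $H$ is a hypergraph on $V=\{x_1,\ldots,x_n\}$. Its edges are
nonempty subsets of $V$, and there is at least one of them. The {\it edge
ideal} $I=I(H)$ has one generator for each edge, namely the product of its
vertices. Every nonzero proper squarefree monomial ideal arises in this
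way. A subset of $V$ is {\it independent} if it contains no edge, and $\cW$
denotes the family of independent sets. Note that $\varnothing\in\cW$.

\begin{definition}\label{defchi}
For nonnegative real weights $y=(y_W)_{W\in\cW}$, put $|y|=\sum_W y_W$. We
call $y$ a {\it fractional colouring} if $\sum_{W\ni x}y_W\geq 1$ for every
$x\in V$. The {\it fractional chromatic number} $\chi^*(H)\in[1,\infty]$ is
the infimum of $|y|$ over all fractional colourings.
\end{definition}

There is no fractional colouring exactly when some single vertex is an
edge. In that case $\chi^*(H)=\infty$, and we set $1/\chi^*(H)=0$.

\subsection{Symbolic powers of edge ideals}
By definition,
\[
I^{(m)}=\bigcap_{P\in\Ass(I)}(I^mR_P\cap R).
\]
We regard a monomial $u$ of degree $d$ as a product of $d$ factors, each a
variable. For $W\subseteq V$, let $v_W(u)$ be the number of these factors
that lie outside $W$, and let $P_W$ be the prime generated by
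$V\setminus W$. The next lemma is standard (compare
\cite[Lemmas 2.2 and 2.6]{Betal}).

\begin{lemma}\label{test}
The associated primes of $I$ are the $P_W$ with $W\in\cW$ maximal. For
$m\geq1$ the ideal $I^{(m)}$ is monomial, and a monomial $u$ belongs to it
if and only if $v_W(u)\geq m$ for all $W\in\cW$. It suffices to check the
maximal $W$.
\end{lemma}

\begin{proof}
A monomial is outside $I$ exactly when its support is independent, that is,
when it is outside $P_W$ for some maximal $W\in\cW$. So $I$ is the
intersection of these pairwise incomparable primes. They are therefore its
associated primes, and $IR_P=PR_P$ for each such prime $P$.

Grade $R$ by degree in the variables of $P$. The lowest degree occurring in
a polynomial is additive on products, so $fg\in P^m$ and $g\notin P$ imply
$f\in P^m$. Thus $I^mR_P\cap R=P^m$, and $I^{(m)}$ is the intersection of
the monomial ideals $P_W^m$ with $W$ maximal. Finally, $u\in P_W^m$ means
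$v_W(u)\geq m$, and shrinking $W$ cannot decrease $v_W(u)$.
\end{proof}

\section{The Waldschmidt constant and a greedy choice of variables}
\label{sec:main}

We now prove Theorem \ref{intro} in the following form.

\begin{theorem}\label{main}
Let $\lambda=1-1/\chi^*(H)$. Then $\lambda>0$, and $\alpha(I^{(m)})/m$
converges to $1/\lambda$.
\end{theorem}

\begin{proof}
Write $\chi^*=\chi^*(H)$, and fix $m\geq 1$.

\smallskip
\noindent{\it Lower bound.}
Take a monomial in $I^{(m)}$ of degree $d=\alpha(I^{(m)})$. By Lemma
\ref{test}, each independent set contains at most $d-m$ of its $d$ factors;
in particular $d\geq m$. A fractional colouring $y$ covers each factor with
weight at least $1$, so $d\leq(d-m)|y|$. Hence $d/\chi^*\leq d-m$, that is,
\begin{equation}\label{lower}
m\leq\lambda\,\alpha(I^{(m)}).
\end{equation}
This also shows that $\lambda>0$.

\smallskip
\noindent{\it Upper bound.}
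Fix $0<t<1$. Given a monomial $u$, put
\[
y_W=t^{v_W(u)}\quad(W\in\cW),\qquad \Phi(u)=|y|.
\]
Choose $x\in V$ so that $c=\sum_{W\ni x}y_W$ is as small as possible.
Either $c=0$ or $y/c$ is a fractional colouring, and in both cases
$c\leq\Phi(u)/\chi^*$. So the sets not containing $x$ have total weight at
least $\lambda\Phi(u)$. Passing from $u$ to $xu$ multiplies their weights
by $t$ and leaves the other weights unchanged. Therefore
\begin{equation}\label{step}
\Phi(xu)\leq\bigl(1-(1-t)\lambda\bigr)\Phi(u)
\leq\exp\bigl(-(1-t)\lambda\bigr)\Phi(u).
\end{equation}

Start from the monomial $1$, for which $\Phi(1)=|\cW|$, and take
$\ell=\alpha(I^{(m)})-1$ such steps. The resulting monomial $u$ has degree
$\ell$, so it is not in $I^{(m)}$. By Lemma \ref{test}, $v_W(u)<m$ for some
$W\in\cW$, and thus
\[
t^m\leq\Phi(u)\leq|\cW|\exp\bigl(-(1-t)\lambda\ell\bigr).
\]
Taking logarithms and using $\log(1/t)\leq(1-t)/t$, we get
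\begin{equation}\label{upper}
\lambda\bigl(\alpha(I^{(m)})-1\bigr)\leq\frac{m}{t}+\frac{\log|\cW|}{1-t}.
\end{equation}
Divide \eqref{lower} and \eqref{upper} by $m$, let $m\to\infty$, and then
let $t\to1$.
\end{proof}

\begin{remark}
The duality that \cite{Betal} takes as an input is a by-product of this
proof. Suppose that $\chi^*(H)<\infty$, and let
$x_1^{a_1}\cdots x_n^{a_n}\in I^{(m)}$ have degree $d=\alpha(I^{(m)})$.
Then $d>m$ by \eqref{lower}. The vertex weights $a_i/(d-m)$ give every
independent set weight at most $1$, and their sum $d/(d-m)$ tends to
$\chi^*(H)$ by Theorem \ref{main}. This is the nontrivial half of strong
duality for the program in Definition \ref{defchi}.
\end{remark}

\section{The linear program and the Chudnovsky-like bound}\label{sec:others}

We finish with the two other general theorems of \cite{Betal}. The
arguments here are shortened forms of the original ones. In the first,
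rounding up takes the place of rationality and Fekete's lemma.

\begin{theorem}[{\cite[Theorem 3.2]{Betal}; see also
\cite[Corollary 6.3]{CEHH}}]
Let $\tau$ be the infimum of $z_1+\cdots+z_n$ over all
$z\in\mathbb{R}_{\geq0}^n$ such that $\sum_{x_i\in P}z_i\geq1$ for every
$P\in\Ass(I)$. Then $\widehat\alpha(I)=\tau$.
\end{theorem}

\begin{proof}
By Lemma \ref{test}, if $x_1^{a_1}\cdots x_n^{a_n}\in I^{(m)}$, then
$(a_1/m,\ldots,a_n/m)$ satisfies the constraints. Conversely, if $z$
satisfies them, then $\prod_i x_i^{\lceil mz_i\rceil}\in I^{(m)}$. Hence
$m\tau\leq\alpha(I^{(m)})\leq m\tau+n$ for all $m$.
\end{proof}

In the second, we select all the large exponents at once instead of by
induction. The bound can also be deduced from the containments in
\cite[Section 4]{CEHH}.

\begin{theorem}[{\cite[Theorem 5.3]{Betal}}]
If $e$ is the largest height of an associated prime of $I$, then
\[
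\widehat\alpha(I)\geq\frac{\alpha(I)+e-1}{e}.
\]
\end{theorem}

\begin{proof}
Let $u=x_1^{a_1}\cdots x_n^{a_n}\in I^{(m)}$ and
$T=\{x_i \mid a_i\geq m/e\}$. By Lemma \ref{test}, each associated prime is
generated by at most $e$ variables whose exponents in $u$ add up to at
least $m$, so it contains a member of $T$. The product of the members of
$T$ therefore lies in $I$, and $|T|\geq\alpha(I)$. Choose $W\subset T$ with
$|W|=\alpha(I)-1$. This set is too small to contain an edge, so $u$ has at
least $m$ factors outside $W$. It also has at least $(\alpha(I)-1)m/e$
factors inside $W$. Thus $\deg(u)/m\geq(\alpha(I)+e-1)/e$.
\end{proof}

\end{document}
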